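\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ha}{\widehat a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bs}{{B_\tau^s}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Bernstein estimates for needlets on the ball]
{Bernstein estimates and nonlinear approximation from needlets on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernstein estimate for nonlinear $n$-term approximation from needlets on the
weighted ball $B^d$, left open by Kyriazis, Petrushev, and Xu, is studied in all dimensions.
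It is shown that an arbitrarily small perturbation turns any tight needlet frame into
a tight frame of nearly exponentially localized polynomials, with the same redundancy,
which obeys this estimate with the exact factor $n^{s/d}$.
The approximation spaces of the new frame are then identified, and the weighted
Besov spaces appear among them.
For needlets in the strict sense, with a suitable cutoff and knots in general position,
the estimate is established up to a power of $\log n$.
A power of $\log n$ is shown to be necessary for every choice of cutoff and knots.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The rates of nonlinear $n$-term approximation from a wavelet basis are described exactly
by Besov spaces \cite{DJP}. This description rests on a direct (Jackson) and an inverse
(Bernstein) estimate. The first carries over to well localized frames.
The second is much harder when the frame is redundant, because $n$ frame elements may
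cancel almost completely and leave a remainder of unknown shape.

In this article we deal with the inverse estimate for needlets on the unit ball
$B^d\subset\R^d$, $d\ge2$, equipped with the measure
$$
dm(x):=w_\mu(x)\,dx,\qquad w_\mu(x):=(1-|x|^2)^{\mu-1/2},\quad \mu\ge0.
$$
Let $\Pi_n$ be the polynomials of degree at most $n$, let $V_n$ be the orthogonal complement
of $\Pi_{n-1}$ in $\Pi_n\subset L_2(m)$, and let $\PP_n(x,y)$ be the kernel of the orthogonal
projector onto $V_n$. We write
$$
L_n^\phi(x,y):=\sum_{\nu\ge0}\phi\Big(\frac\nu n\Big)\PP_\nu(x,y),\qquad
W(n;x):=\big(\sqrt{1-|x|^2}+n^{-1}\big)^{2\mu}.
$$
By a \emph{cutoff} we mean a $C^\infty$ function $\ha\ge0$ which is supported in $[1/2,2]$,
is positive on $[3/5,5/3]$, and obeys $\ha(t)^2+\ha(2t)^2=1$ on $[1/2,1]$.
Put $\Psi_0:=\PP_0$ and $\Psi_j:=L^{\ha}_{2^{j-1}}$ for $j\ge1$.
If $\X_j$ are the knots and $\lambda_\xi$ the coefficients of a positive cubature formula
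as in \S\ref{knots}, then the \emph{needlets}
\begin{equation}\label{needlets}
\psi_\xi:=\lambda_\xi^{1/2}\Psi_j(\cdot,\xi),\qquad \xi\in\X_j,\quad j\ge0,
\end{equation}
form a tight frame $\Psi$ for $L_2(m)$ \cite{PX}, indexed by the disjoint union $\X$ of the $\X_j$.

Let $1<p<\infty$, $s>0$, and $1/\tau:=s/d+1/p$.
Kyriazis, Petrushev, and Xu \cite{KPX} introduced the weighted Besov space $\Bs$ with quasi-norm
$$
\|f\|_{\Bs}:=\Big(\sum_{j\ge0}\big\|2^{js}W(2^j;\cdot)^{-s/d}\,\Psi_j*f\big\|_\tau^\tau\Big)^{1/\tau},
\qquad \Psi_j*f(x):=\ip{f,\Psi_j(x,\cdot)}.
$$
They proved \cite[Theorem 5.3]{KPX} that this space does not depend on the smoothing
function and that
\begin{equation}\label{Besov}
\|f\|_{\Bs}\sim\|b(f)\|_{\ell^\tau},\qquad
b_\xi(f):=\lambda_\xi^{1/p-1/2}|\ip{f,\psi_\xi}|.
\end{equation}
Denote by $\Sigma_n(\Psi)$ the set of linear combinations of at most $n$ needlets,
and by $\sigma_n(f,\Psi)_p$ the $L_p(m)$-distance from $f$ to this set.
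One has the Jackson estimate $\sigma_n(f,\Psi)_p\le cn^{-s/d}\|f\|_{\Bs}$.
The main open problem of \cite{KPX} is its companion
\begin{equation}\label{problem}
\|g\|_{\Bs}\le cn^{s/d}\|g\|_p,\qquad g\in\Sigma_n(\Psi),
\end{equation}
which was sought in order to characterize the rates of approximation.
(In the arXiv version of \cite{KPX}, whose numbering we use, both exponents are printed as $s$.
With the above $\tau$ the matching exponent is $s/d$.)
The same question is raised in \cite[\S8]{KPX1} and \cite[\S9]{IPX2}.
Our answer has three parts.

The main result (\S\ref{exact}) is that the exact estimate holds arbitrarily close to
every needlet frame. Any cutoff is a limit of cutoffs that we call regular
(Definition~\ref{def:regular}). For a regular cutoff and arbitrary knots we construct,
on each level, an orthogonal matrix $U$ which is as close to the identity as we wish
and has nearly exponential off-diagonal decay. The polynomials
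$\theta_\xi:=\sum_{\eta\in\X_j}U_{\eta\xi}\psi_\eta$
form a tight frame $\Theta$, and for all $p$ and $s$
\begin{equation}\label{result1}
\|g\|_{\Bs}\le cn^{s/d}\|g\|_p,\qquad g\in\Sigma_n(\Theta).
\end{equation}
This determines all the approximation spaces of $\Theta$. In particular, for $f\in L_p(m)$,
$$
f\in\Bs\quad\Longleftrightarrow\quad
\sum_{n\ge1}\big(n^{s/d}\sigma_n(f,\Theta)_p\big)^\tau\frac1n<\infty.
$$

Secondly (\S\ref{general}), one may insist on the form \eqref{needlets}.
Given $\eps>0$, we show that a regular cutoff and an arbitrarily small displacement
of the knots produce a needlet frame with
\begin{equation}\label{result2}
\|g\|_{\Bs}\le cn^{s/d}\big(\log(n+1)\big)^{(1+\eps)s}\|g\|_p,\qquad g\in\Sigma_n(\Psi).
\end{equation}
Thus the order of approximation from these needlets is determined by Besov smoothness,
and the estimate with $n^s$ printed in \cite{KPX} holds for them.

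Thirdly (\S\ref{necessity}), for \emph{every} frame of the form \eqref{needlets}
the best factor $C_n$ in place of $cn^{s/d}$ in \eqref{problem} satisfies
\begin{equation}\label{result3}
\limsup_{n\to\infty}\frac{C_n}{n^{s/d}(\log n)^{s/(2d)}}=\infty.
\end{equation}
Hence neither the perturbation in \eqref{result1} nor the logarithm in \eqref{result2}
can be dispensed with. We do not determine the best power of the logarithm,
and both constructions are probabilistic.

Matching Bernstein estimates for redundant systems are known for framelets generated by
compactly supported refinable functions \cite{GN1,BGN}. Needlets have no such structure.
Answering a question of Gr\"ochenig \cite{Gr}, Gribonval and Nielsen \cite{GN2} showed that
localization of a frame does not imply a Bernstein estimate.
Their article \cite{GN3} is the closest to \S\ref{exact}. There a Bernstein estimate in Hilbert
space is derived from a lower restricted isometry bound and is thereby proved for Gaussian random
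dictionaries. A redundant localized frame cannot have such a uniform bound.
We impose instead a very weak bound of this kind at every place and at every scale,
and we let a stopping time select the scale to be used.
That $k$ points in general position behave like polynomials of degree $k^{1/d}$ is familiar
in super-resolution, see \cite{DB}. In \S\ref{general} we need this quantitatively and
for all subsets of the knots at once.

The paper is arranged as follows. Background material is collected in \S\ref{preliminaries}.
In \S\ref{criterion} the Bernstein estimate is reduced to a local bound on coefficients.
The three results are established in \S\S\ref{exact}--\ref{necessity}.
Extensions to the sphere, the interval, and general localized frames appear in \S\ref{other}.
The proofs of the lemmas are deferred to \S\ref{proofs}.

We write $\|\cdot\|_p$ for the quasi-norm in $L_p(m)$, $\|\cdot\|_E$ for the supremum norm
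on a set $E$, and $(b_k^*)_{k\ge1}$ for the nonincreasing rearrangement of a nonnegative
sequence~$b$. The letters $c,c'$ stand for positive constants which may change from line to line.
They never depend on the level $j$ or on the number of terms $n$.

\section{Preliminaries}\label{preliminaries}

\subsection{Localized kernels}

We identify $B^d$ with a hemisphere by $x\mapsto(x,\sqrt{1-|x|^2})$.
Let $d(x,y)$ be the geodesic distance, $B_x(r)$ the corresponding open balls,
and $\omega$ the surface measure. Thus $\omega(B_x(r))\sim\min\{r,1\}^d$.

A function $\phi\in C^\infty[0,\infty)$ is \emph{admissible} if it is supported in $[1/2,2]$,
or if it is supported in $[0,2]$ and equals $1$ on $[0,1]$.
For admissible $\phi$ and every $k$ we have, by \cite[(1.11), (2.4), (2.6)]{KPX},
\begin{align}
|L_n^\phi(x,y)|&\le \frac{c_kn^d}{W(n;y)(1+nd(x,y))^k},\label{loc}\\
|L_n^\phi(x,y)-L_n^\phi(x',y)|&\le \frac{c_kn^{d+1}d(x,x')}{W(n;y)(1+nd(x,y))^k},
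\qquad d(x,x')\le n^{-1}.\label{Lip}
\end{align}
The constants are controlled by finitely many derivatives of $\phi$ \cite{PX},
so needlets depend continuously on the cutoff.
Since $0\le\ha\le1$, it follows from \cite[Theorem 2.2]{KPX} that
\begin{equation}\label{diag}
L_n^{\ha}(x,x)\ge\|L_n^{\ha}(x,\cdot)\|_2^2\ge cn^d/W(n;x),\qquad n\ge2.
\end{equation}

From now on we fix $0<\eps\le1$ and put
$$
\Omega(t):=\frac{t}{\log^{1+\eps}(e^4+t)},\qquad
\rho_j(x,y):=2^jd(x,y),\qquad \Omega_j(x,y):=\Omega(\rho_j(x,y)).
$$
The function $\Omega(t)/t$ decreases and $\Omega(t)/\sqrt t$ increases.
Therefore $\Omega_j$ is a metric, and
\begin{equation}\label{Omega}
\sqrt M\,\Omega(t)\le\Omega(Mt)\le M\,\Omega(t),\qquad M\ge1.
\end{equation}

\begin{definition}\label{def:regular}
Let $\cG$ consist of the $C^\infty$ functions $\phi$ supported in $[1/2,2]$ such that
$\|\phi^{(k)}\|_\infty\le\big(ck\log^{1+\eps/2}(k+1)\big)^k$ for some $c$ and all $k\ge1$.
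A cutoff is called regular if it belongs to $\cG$ and equals $1$ on
$[1-2\alpha,1+2\alpha]$ for some $\alpha>0$.
\end{definition}

Functions with such derivative bounds were brought into needlet theory by
Ivanov, Petrushev, and Xu \cite{IPX1}. The next lemma is a variant of their results.

\begin{lemma}\label{lem:subexp}
$(a)$ Every cutoff is a $C^\infty$ limit of regular cutoffs.

$(b)$ If $\phi\in\cG$, then
$|L_n^\phi(x,y)|\le c_An^dW(n;y)^{-1}e^{-A\Omega(nd(x,y))}$ for every $A>0$.
\end{lemma}

\subsection{Knots and needlets}\label{knots}

As in \cite{KPX}, we assume that $\X_j$ comes with a partition $\{R_\xi\}_{\xi\in\X_j}$
of $B^d$ such that
\begin{equation}\label{cells}
B_\xi(c^*2^{-j})\subset R_\xi\subset B_\xi(c^\diamond2^{-j}),
\end{equation}
and with coefficients $\lambda_\xi\sim m(R_\xi)$ for which
$\int P\,dm=\sum_{\xi\in\X_j}\lambda_\xi P(\xi)$ whenever $P\in\Pi_{2^{j+2}}$.
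In \S\ref{general} we use the standard fact that the knots can be moved (cf.\ \cite{PX}).

\begin{lemma}\label{lem:cubature}
Let $c^\diamond$ be sufficiently small, depending on $d$ and $\mu$.
Then any points $x_\xi\in R_\xi$ are the knots of a cubature formula which is exact on
$\Pi_{2^{j+2}}$ and has coefficients between $\frac12m(R_\xi)$ and $\frac32m(R_\xi)$.
\end{lemma}

Suppose that $\ha$ is regular. Since $\sum_{i\ge1}\ha(\nu/2^{i-1})^2=1$ for $\nu\ge1$,
the spaces $V_\nu$ with
\begin{equation}\label{band}
|\nu/2^{j-1}-1|\le2\alpha
\end{equation}
are orthogonal to all needlets of levels other than $j$.
Choose $\phi\in\cG$, $\phi\ge0$, supported in $[1-\alpha,1+\alpha]$ and equal to $1$ near $1$.
Define
$$
\beta_\xi:=\lambda_\xi^{1/2}L^\phi_{2^{j-1}}(\cdot,\xi),\qquad \xi\in\X_j,\quad j\ge1,
$$
and $v_j(x):=m(B_x(2^{-j}))\sim2^{-jd}W(2^j;x)$.
The following properties hold with suitable constants $r_0$ and $j_0$.

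\begin{itemize}
\item[(A1)] The measure $m$ is doubling, $v_{j+l}\le c2^{-l}v_j$ for $l\ge0$, and
$\lambda_\xi\sim v_j(\xi)$ on $\X_j$.
The number of $\eta\in\X_j$ with $\rho_j(x,\eta)<r$ is at most $cr^d$ if $r\ge1$,
and at least $c'r^d$ if $r_0\le r\le2^j$.
\item[(A2)] $|\psi_\xi(x)|+|\beta_\xi(x)|\le c_A\lambda_\xi^{-1/2}e^{-A\Omega_j(x,\xi)}$
for $\xi\in\X_j$ and every $A>0$.
\item[(A3)] $\psi_\xi\perp\psi_\eta$ if the levels of $\xi$ and $\eta$ differ by at least $2$,
and $\psi_\xi\perp\beta_\eta$ if they differ at all.
\item[(A4)] $\ip{\psi_\xi,\beta_\xi}\ge c$ for $\xi\in\X_j$, $j\ge j_0$.
\end{itemize}
Here (A2) comes from Lemma~\ref{lem:subexp}. Since
$\ip{\psi_\xi,\beta_\xi}=\lambda_\xi L^\phi_{2^{j-1}}(\xi,\xi)$,
property (A4) comes from \cite[Lemma 7.1]{KPX}.

Three consequences will be used without comment. Let $|i-j|\le1$.
The ratio $v_j(x)/v_j(y)$ is bounded by a fixed polynomial in $\rho_j(x,y)$.
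For $t>0$ we have $\sum_{\eta\in\X_i}e^{-t\Omega_j(x,\eta)}\le c_t$.
Finally, for $\xi\in\X_j$ and $\eta\in\X_i$ both $\ip{\psi_\xi,\psi_\eta}$ and
$\ip{\psi_\xi,\beta_\eta}$ are $O(e^{-A\Omega_j(\xi,\eta)})$ for every $A$.

\subsection{Maximal operator}

Let $\cM$ be the Hardy--Littlewood maximal operator associated with $d(\cdot,\cdot)$ and $m$.
Put
$$
a_j(f;x):=v_j(x)^{-1/2}\int|f(y)|e^{-\Omega_j(x,y)}dm(y),\qquad
\gamma_\eta(f):=\lambda_\eta^{1/p}\inf_{B_\eta(2^{-i})}\cM f,\quad\eta\in\X_i.
$$
By doubling,
\begin{gather}
a_j(f;x)\le ce^{2\Omega_j(x,y)}a_j(f;y),\label{slow}\\
\lambda_\eta^{1/p-1/2}a_j(f;\eta)\le c\gamma_\eta(f),\qquad \eta\in\X_i,\quad|i-j|\le1.\label{a-gamma}
\end{gather}
In particular $b_\eta(f)\le c\gamma_\eta(f)$.

\begin{lemma}\label{lem:weak}
If $1<p<\infty$, then $\gamma_k^*(f)\le ck^{-1/p}\|f\|_p$ for $k\ge1$.
\end{lemma}

\section{A criterion for the Bernstein estimate}\label{criterion}

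In this section the cutoff is regular. For a matrix $E$ indexed by $\X_j$, let $\|E\|_*$
be the largest row or column sum of the matrix $\big(|E_{\xi\eta}|e^{4\Omega_j(\xi,\eta)}\big)$.
This norm is submultiplicative and dominates the $\ell^2$ operator norm $\|E\|$.
Suppose that on each level we are given a real orthogonal matrix $U$ with $\|U\|_*\le2$,
possibly $U=I$. Define $\Theta:=\{\theta_\xi\}_{\xi\in\X}$ by
\begin{equation}\label{theta}
\theta_\xi:=\sum_{\eta\in\X_j}U_{\eta\xi}\psi_\eta,\qquad\xi\in\X_j.
\end{equation}
Then $\sum_{\X_j}\ip{f,\theta_\xi}\theta_\xi=\sum_{\X_j}\ip{f,\psi_\xi}\psi_\xi$,
so $\Theta$ is a tight frame. Moreover,
\begin{equation}\label{theta-loc}
|\theta_\xi(x)|\le c\lambda_\xi^{-1/2}e^{-3\Omega_j(x,\xi)},\qquad
|\ip{\theta_\xi,\psi_\eta}|\le ce^{-4\Omega_j(\xi,\eta)},\quad\eta\in\X.
\end{equation}
For $0<q\le\infty$ we use the approximation and Lorentz quasi-norms
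$$
\|f\|_{A^s_q}:=\|f\|_p+\big\|\big(2^{ls/d}\sigma_{2^l}(f,\Theta)_p\big)_{l\ge0}\big\|_{\ell^q},\qquad
\|b\|_{\tau,q}:=\big\|\big(2^{l/\tau}b^*_{2^l}\big)_{l\ge0}\big\|_{\ell^q}.
$$
The direct estimate is routine.

\begin{lemma}\label{lem:Jackson}
For $f\in L_p(m)$ we have $\|f\|_{A^s_q}\le c\|b(f)\|_{\tau,q}$.
This bound is achieved by keeping the terms of $\sum\ip{f,\theta_\xi}\theta_\xi$
for which $\lambda_\xi^{1/p-1/2}|\ip{f,\theta_\xi}|$ is largest.
\end{lemma}

For the inverse estimate consider a finite sum
\begin{equation}\label{g}
g=\sum_{\xi\in\Lambda}z_\xi\theta_\xi,\qquad\Lambda_j:=\Lambda\cap\X_j,\quad n_j:=\#\Lambda_j.
\end{equation}
The coefficients may be huge compared with $g$. We allow this, but only to an extent
determined by the radius at which $\Lambda_j$ becomes sparse.

\begin{definition}\label{def:stable}
Let $h$ be a nonnegative function. We say that $\Theta$ is $h$-stable if there are constants
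$c_0,K_0\ge1$ with the following property. Whenever $g$ is as in \eqref{g}, $\xi\in\Lambda_j$,
\begin{equation}\label{sparse}
K_0\le r\le2^j,\quad\text{and}\quad
\#\{\eta\in\Lambda_j:\rho_j(\xi,\eta)<r\}\le(r/K_0)^d,
\end{equation}
we have
\begin{equation}\label{stable}
|z_\xi|\le c_0e^{h(r)}a_j(g;\xi)+\frac{c_0}{r}Y_\xi,\qquad
Y_\xi:=\max_{\eta\in\Lambda_j}|z_\eta|e^{-3\Omega_j(\xi,\eta)}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $\Theta$ be $h$-stable. Suppose that $2h(r)\le\Omega(r\ell(r))$ for $r\ge1$,
where $\ell\ge1$ is nondecreasing. Then for $1<p<\infty$ and $s>0$
$$
\|g\|_{\Bs}\le cn^{s/d}\ell(cn^{1/d})^s\|g\|_p,\qquad g\in\Sigma_n(\Theta).
$$
\end{proposition}

\begin{proof}
Let $g\ne0$ be as in \eqref{g} with $\#\Lambda\le n$, and let $g_j$ be its part of level $j$.
Let $K\ge K_0$ be a large constant. We first consider a level with
\begin{equation}\label{unsat}
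n_j\ge1,\qquad 2Kn_j^{1/d}\le2^j,
\end{equation}
and abbreviate $a(x):=a_j(g;x)>0$.

For $\xi\in\Lambda_j$ let $r_\xi$ be the least $r\in\{K,2K,4K,\dots\}$ such that at most
$(r/K)^d$ points $\eta\in\Lambda_j$ satisfy $\rho_j(\xi,\eta)<r$. By minimality,
\begin{equation}\label{dense}
\#\{\eta\in\Lambda_j:\rho_j(\xi,\eta)<r_\xi\}\ge(r_\xi/2K)^d.
\end{equation}
Hence $r_\xi\le2Kn_j^{1/d}\le2^j$, and \eqref{stable} applies with $r=r_\xi$. Define
$$
H_j(x):=\max_{\xi\in\Lambda_j}\big(h(r_\xi)-\Omega_j(x,\xi)\big),\qquad
Z:=\max_{\xi\in\Lambda_j}\frac{|z_\xi|}{e^{H_j(\xi)}a(\xi)}.
$$
We have $|H_j(x)-H_j(y)|\le\Omega_j(x,y)$. Together with \eqref{slow} this gives
\begin{equation}\label{zZ}
|z_\xi|\le cZe^{3\Omega_j(x,\xi)}e^{H_j(x)}a(x),\qquad\xi\in\Lambda_j,\quad x\in B^d.
\end{equation}
Thus $Y_\xi\le cZe^{H_j(\xi)}a(\xi)$. Since $h(r_\xi)\le H_j(\xi)$, estimate \eqref{stable}
yields $Z\le c_0+cc_0Z/K$. We fix $K\ge2cc_0$ and obtain $Z\le2c_0$.
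Now \eqref{theta-loc} and \eqref{zZ} imply, for $\eta\in\X_i$ with $|i-j|\le1$,
\begin{equation}\label{decay}
|\ip{g_j,\psi_\eta}|\le c\sum_{\xi\in\Lambda_j}|z_\xi|e^{-4\Omega_j(\xi,\eta)}
\le ce^{H_j(\eta)}a(\eta).
\end{equation}

We claim that, with $L:=\ell(2Kn^{1/d})$,
\begin{equation}\label{count}
\sum_{|i-j|\le1}\sum_{\eta\in\X_i}\min\{1,e^{\tau H_j(\eta)}\}\le cL^dn_j.
\end{equation}
Consider the balls $\{x:\rho_j(x,\xi)<Lr_\xi\}$, $\xi\in\Lambda_j$.
Select a disjoint subfamily whose triples cover all of them.
By \eqref{dense} the selected radii satisfy $\sum r_\xi^d\le cn_j$.
Therefore the union of all the balls contains at most $cL^dn_j$ points of $\X_i$.
If $\eta$ lies outside this union, then $2h(r_\xi)\le\Omega_j(\eta,\xi)$ for each
$\xi\in\Lambda_j$, and so
$e^{\tau H_j(\eta)}\le\sum_{\xi\in\Lambda_j}e^{-\tau\Omega_j(\eta,\xi)/2}$.
These $\eta$ contribute at most $cn_j$, and \eqref{count} follows.

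If \eqref{unsat} fails, we put $H_j:=-\infty$ when $n_j=0$ and $H_j:=+\infty$ otherwise.
In the latter case $2^{jd}\le cn_j$, so \eqref{count} holds on all levels.
Combining \eqref{decay}, \eqref{a-gamma}, (A3), and the bound $b_\eta(g)\le c\gamma_\eta(g)$,
we get
$$
b_\eta(g)\le c\kappa_\eta\gamma_\eta(g),\qquad
\kappa_\eta:=\min\Big\{1,\sum_{|j-i|\le1}e^{H_j(\eta)}\Big\},\quad\eta\in\X_i.
$$
By \eqref{count}, $\sum_\eta\kappa_\eta^\tau\le cN$ with $N:=\lceil L^dn\rceil$.
Since $\tau<p$, Lemma~\ref{lem:weak} gives
$$
\sum_\eta b_\eta(g)^\tau\le c\sum_{k\le N}\gamma_k^*(g)^\tau
+c\gamma_N^*(g)^\tau\sum_\eta\kappa_\eta^\tau\le cN^{1-\tau/p}\|g\|_p^\tau.
$$
In view of \eqref{Besov} this is the assertion.
\end{proof}

\section{Tight frames with the exact Bernstein estimate}\label{exact}

\subsection{The main result}

\begin{theorem}\label{thm:exact}
Let $\Psi$ be a needlet frame with a regular cutoff, and let $0<\delta\le1$.
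On each level there is an orthogonal matrix $U$ with $\|U-I\|_*\le\delta$ such that
the tight frame $\Theta$ from \eqref{theta} has the following properties.

$(a)$ For $\xi\in\X_j$ we have $\theta_\xi\in\Pi_{2^j}$ and
$|\theta_\xi(x)-\psi_\xi(x)|\le c\delta\lambda_\xi^{-1/2}e^{-3\Omega_j(x,\xi)}$,
with $c$ independent of $\delta$.

$(b)$ For all $1<p<\infty$ and $s>0$ there is a constant $c$ such that
$$
\|g\|_{\Bs}\le cn^{s/d}\|g\|_p,\qquad g\in\Sigma_n(\Theta),\quad n\ge1.
$$
\end{theorem}

The matrix $U$ will be a product of ever smaller rotations acting on ever larger blocks of knots.
They are supplied by the next lemma, in which $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{lem:rotation}
For $0<\kappa<1$ there is $\delta_0(\kappa)>0$ with the following property.
Let $T$ be a real matrix with $N$ columns such that $\|T\|\le1$ and the sum of the squares
of its entries is at least $2\kappa N$. Then for $0<t\le\delta_0(\kappa)$ there is an
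orthogonal $N\times N$ matrix $O$ with $\|O-I\|\le t$ and
$$
|TOv|\ge t^4|v|
$$
for every $v\in\mathbb C^N$ with at most $\kappa N/32$ nonzero entries.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $j$ and set $\Gamma_{\eta\zeta}:=\ip{\psi_\zeta,\beta_\eta}$ for $\eta,\zeta\in\X_j$.
Thus $\|\Gamma\|_*\le c$. Put
$$
M:=56^2,\qquad r_i:=M^{i-1}r_1,\qquad t_i:=e^{-6\Omega(r_i)},\qquad i\ge1,
$$
where $r_1\ge\max\{8r_0,2^{j_0}\}$ is large and independent of $j$.
For the indices $i$ with $r_i\le2^j$ we construct orthogonal matrices $U_i$ inductively,
with $(U_i)_{\xi\eta}=0$ whenever $\rho_j(\xi,\eta)\ge r_i$.
Write $G_0:=I$ and $G_i:=U_1\cdots U_i$.

Suppose that $G_{i-1}$ has been defined. Its entries vanish at distances
$\rho_j>r_i/16$, because $r_1+\dots+r_{i-1}\le r_i/16$.
Let $\Gamma_i$ be obtained from $\Gamma$ by replacing the entries at distances
$\rho_j>r_i/16$ by zeros.
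Choose a maximal subset of $\X_j$ with mutual distances $\rho_j\ge r_i/2$,
and assign every knot to a nearest point of this subset.
This splits $\X_j$ into blocks $Q$ of diameter less than $r_i$.
Each block contains all knots at distance less than $r_i/4$ from its center.
Let $Q^\circ$ consist of the knots at distance less than $r_i/8$ from the center.
By (A1), $\#Q^\circ\sim\#Q\sim r_i^d$.

The rows of $\Gamma_iG_{i-1}$ with indices in $Q^\circ$ are supported in $Q$.
They form a $Q^\circ\times Q$ matrix $T_Q$ with $\|T_Q\|\le\|\Gamma\|_*\le c$.
As $G_{i-1}$ is orthogonal, the row of $T_Q$ with index $\eta$ has the same length as that
of $\Gamma_i$. By (A4) this length is at least $\Gamma_{\eta\eta}\ge c'$.
Hence Lemma~\ref{lem:rotation} applies to a constant multiple of $T_Q$,
with $\kappa$ independent of $i$, $j$, $Q$, and $r_1$.
We take $r_1$ so large that $t_1\le\delta_0(\kappa)$. We then obtain an orthogonal matrix $O_Q$ with
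\begin{equation}\label{lower}
\|O_Q-I\|\le t_i,\qquad
|T_QO_Qv|\ge ct_i^4|v|\quad\text{if }\ \#\operatorname{supp}v\le\kappa\,\#Q/32.
\end{equation}
Let $U_i$ be the direct sum of the matrices $O_Q$.
Finally, let $U$ be the last of the matrices $G_i$. In particular $U=I$ if $2^j<r_1$.

If $r_1$ is large, then
$\|U_i-I\|_*\le cr_i^dt_ie^{4\Omega(r_i)}\le e^{-\Omega(r_i)}$, and consequently
$$
\|G_i-I\|_*\le\delta,\qquad\|U-G_i\|_*\le ce^{-\Omega(r_{i+1})}.
$$
Together with (A2) this proves (a).
Next, $\Omega(r_{i+1})\le16M\Omega(r_i/16)$ by \eqref{Omega}.
Using the decay of $\Gamma$ with $A=16M+5$, we get
$\|\Gamma-\Gamma_i\|_*\le ce^{-\Omega(r_{i+1})}$. Therefore
\begin{equation}\label{error}
\|\Gamma U-\Gamma_iG_i\|_*\le ce^{-\Omega(r_{i+1})}.
\end{equation}

We now show that $\Theta$ is $h$-stable with $h=27\Omega$.
Assume \eqref{sparse} with a large $K_0\ge r_1$.
Choose $i$ with $r_i\le r<r_{i+1}$, and let $Q$ be the block of step $i$ containing $\xi$.
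Let $z$ be the vector of coefficients of level $j$, extended by zero to $\X_j$,
and let $z_Q$ be its restriction to $Q$.
The vector $z_Q$ has at most $(Mr_i/K_0)^d\le\kappa\,\#Q/32$ nonzero entries,
so \eqref{lower} applies to it.
By (A3), $(\Gamma Uz)_\eta=\ip{g,\beta_\eta}$.
Hence (A2), \eqref{slow}, and \eqref{error} give, for $\eta\in Q^\circ$,
\begin{align*}
|(T_QO_Qz_Q)_\eta|=|(\Gamma_iG_iz)_\eta|
&\le|\ip{g,\beta_\eta}|+\|\Gamma U-\Gamma_iG_i\|_*\,e^{3\Omega_j(\xi,\eta)}Y_\xi\\
&\le ce^{2\Omega(r_i)}a_j(g;\xi)+ce^{3\Omega(r_i)-\Omega(r_{i+1})}Y_\xi.
\end{align*}
Since $t_i^{-4}=e^{24\Omega(r_i)}$ and $(\#Q^\circ)^{1/2}\le ce^{\Omega(r_i)}$,
we conclude from \eqref{lower} that
$$
|z_\xi|\le ce^{27\Omega(r_i)}a_j(g;\xi)+ce^{28\Omega(r_i)-\Omega(r_{i+1})}Y_\xi.
$$
By \eqref{Omega}, $28\Omega(r_i)\le\Omega(r_{i+1})/2$.
The coefficient of $Y_\xi$ is thus at most $ce^{-\Omega(r)/2}\le c/r$,
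which proves \eqref{stable}.
Finally, $54\Omega(r)\le\Omega(Mr)$, so Proposition~\ref{prop:criterion} applies
with the constant function $\ell=M$. This gives (b).
\end{proof}

\subsection{Approximation spaces}

\begin{theorem}\label{thm:spaces}
Let $\Theta$ be the frame from Theorem~$\ref{thm:exact}$, and let $1<p<\infty$, $s>0$,
$0<q\le\infty$. Then for $f\in L_p(m)$
$$
\|f\|_{A^s_q}\sim\|b(f)\|_{\tau,q}.
$$
In particular $A^s_\tau=\Bs$. Also, $\sigma_n(f,\Theta)_p=O(n^{-s/d})$ if and only if
$b_k^*(f)=O(k^{-1/\tau})$, and this rate is then attained by thresholding.
\end{theorem}

\begin{proof}
One inequality is Lemma~\ref{lem:Jackson}. For the other we use the usual telescoping argument.
Choose $s'>s$ so that $1/\tau':=s'/d+1/p\ge1$.
Put $e_l:=\sigma_{2^l}(f,\Theta)_p+2^{-ls'/d}\|f\|_p$, and pick $g_l\in\Sigma_{2^l}(\Theta)$
with $\|f-g_l\|_p\le e_l$.
Theorem~\ref{thm:exact}, applied to $g_0$ and to the differences $g_{i+1}-g_i$, gives
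$$
\|b(g_l)\|_{\ell^{\tau'}}^{\tau'}\le c\sum_{i\le l}\big(2^{is'/d}e_i\big)^{\tau'}.
$$
By Lemma~\ref{lem:weak},
$$
b^*_{2^{l+1}}(f)\le b^*_{2^l}(f-g_l)+b^*_{2^l}(g_l)
\le c2^{-l/p}e_l+2^{-l/\tau'}\|b(g_l)\|_{\ell^{\tau'}}.
$$
Consequently,
\begin{equation}\label{inverse}
2^{l/\tau}b^*_{2^{l+1}}(f)\le
c\Big(\sum_{i\le l}\big(2^{-(l-i)(s'-s)/d}\,2^{is/d}e_i\big)^{\tau'}\Big)^{1/\tau'}.
\end{equation}
Since also $b_1^*(f)\le c\|f\|_p$, the discrete Hardy inequality completes the proof.
\end{proof}

\subsection{Other settings}\label{other}

So far we have used nothing about the ball except (A1)--(A4), the needlet expansion in $L_p$,
and \eqref{Besov}. These are available for needlets with regular cutoffs on the sphere
\cite{NPW} and on $[-1,1]$ with Jacobi weights \cite{KPX1}.
Indeed, Lemma~\ref{lem:subexp} has the same proof there. Property (A4) is evident on the
sphere and follows from \cite[Proposition 2.4]{KPX1} on the interval.
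Hence Theorems~\ref{thm:exact} and \ref{thm:spaces} hold in these settings too.

A single level yields a result on frames localized with respect to a basis, the setting of
\cite{Gr,GN2}. Here $\|\cdot\|_*$ is defined with the weight $e^{4\Omega(|\xi-\eta|)}$.

\begin{theorem}\label{thm:frames}
Let $X\subset\R^d$ be separated and relatively dense. Let $f_\xi\in\ell^2(\mathbb Z^d)$,
$\xi\in X$, be real sequences with $\|f_\xi\|_{\ell^2}\ge c$ and
$|f_\xi(k)|\le c_Ae^{-A\Omega(|k-\xi|)}$ for every $A$.
For each $\delta>0$ there is an orthogonal matrix $U$ with $\|U-I\|_*\le\delta$ such that
every linear combination $g$ of $n$ of the sequences $\sum_\eta U_{\eta\xi}f_\eta$ satisfies
$$
\|g\|_{\ell^\tau}\le cn^{1/\tau-1/p}\|g\|_{\ell^p},\qquad0<\tau<p\le\infty.
$$
\end{theorem}

\begin{proof}
Replace $\rho_j$ by the Euclidean distance, $\Gamma$ by the Gram matrix of $\{f_\xi\}$,
and $a_j(g;x)$ by $a(x):=\sum_k|g(k)|e^{-\Omega(|x-k|)}$.
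The construction in the proof of Theorem~\ref{thm:exact} now runs through all $i\ge1$,
and $G_i$ converges in $\|\cdot\|_*$ to an orthogonal matrix $U$.
We obtain \eqref{stable} with no upper restriction on $r$.
The proofs of \eqref{decay} and \eqref{count} then give $|g(k)|\le c\kappa_ka(k)$
with $0\le\kappa_k\le1$ and $\sum_k\kappa_k^\tau\le cn$.
Since $\|a\|_{\ell^p(\mathbb Z^d)}\le c\|g\|_{\ell^p}$, it remains to apply H\"older's inequality.
\end{proof}

\section{Needlets with knots in general position}\label{general}

We now keep the form \eqref{needlets} and perturb the knots instead.

\begin{theorem}\label{thm:general}
Let $\ha$ be a regular cutoff, let $\X_j$ satisfy \eqref{cells} with $c^\diamond$ as in
Lemma~$\ref{lem:cubature}$, and let $0<\delta\le c^*/2$.
Each knot of level $j$ can be moved by less than $\delta2^{-j}$ so that the resulting tight
needlet frame $\Psi$ satisfies, for all $1<p<\infty$ and $s>0$,
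$$
\|g\|_{\Bs}\le cn^{s/d}\big(\log(n+1)\big)^{(1+\eps)s}\|g\|_p,\qquad g\in\Sigma_n(\Psi).
$$
Consequently, for every $f\in L_p(m)$,
$$
\sup\{s:\sigma_n(f,\Psi)_p=O(n^{-s/d})\}=\sup\{s:f\in\Bs,\ 1/\tau=s/d+1/p\}.
$$
\end{theorem}

A polynomial which vanishes at $k$ collinear knots, but not at a further knot on their line,
has degree at least $k$. The following lemma shows that after a small displacement
degree $ck^{1/d}$ always suffices, with control of the size of the polynomial.

\begin{lemma}\label{lem:position}
There is $c_1\ge1$ such that for every $j$ the knots of level $j$ can be moved by less than
$\delta2^{-j}$ to positions with the following property.
Let $1\le N\le r$, let $\xi\in\X_j$, and let $A\subset\X_j\setminus\{\xi\}$ consist of at most
$N^d$ knots from $B_\xi(r2^{-j})$.
Then there is a real polynomial $q$ of degree at most $c_1N$ with $q(\xi)=1$, $q|_A=0$, and
\begin{equation}\label{killer}
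|q(x)|\le\big(2\max\{r,\rho_j(x,\xi)\}/N\big)^{c_1N},\qquad x\in B^d.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We take the knots from Lemma~\ref{lem:position} and the coefficients from
Lemma~\ref{lem:cubature}. We shall show that $\Psi$ is $h$-stable with $h(r)=r$.

Assume \eqref{sparse} with a large $K_0\ge2^{j_0}$. Put $N:=r/K_0$ and $\rho:=\rho_j(x,\xi)$.
Let $q$ be given by Lemma~\ref{lem:position} for the set $A$ of all knots of
$\Lambda_j\setminus\{\xi\}$ in $B_\xi(r2^{-j})$.
We first damp the growth of $q$. By \eqref{loc} and \eqref{diag} there is $c_2\ge1$ with
$|L^{\ha}_l(x,\xi)|\le c_2L^{\ha}_l(\xi,\xi)/(1+ld(x,\xi))$ for $l\ge2$. Set
$$
l:=\lceil ec_22^j/r\rceil,\qquad k:=\lceil c_1N\log(2K_0)\rceil,\qquad
P(x):=q(x)\Big(\frac{L^{\ha}_l(x,\xi)}{L^{\ha}_l(\xi,\xi)}\Big)^k.
$$
The quotient is at most $\min\{c_2,r/(e\rho)\}$ in absolute value, while \eqref{killer} gives
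$|q(x)|\le(e\max\{1,\rho/r\})^k$.
Also $k\le cr\log(2K_0)/K_0$. Hence, if $K_0$ is large,
$$
|P(x)|\le1\ \text{ for }\rho\ge r,\qquad
\|P\|_\infty\le(ec_2)^k\le e^r,\qquad
\deg P\le c_1N+2lk\le\alpha2^{j-1}.
$$

Multiplication by $P$ maps $V_\nu$ into the sum of the spaces $V_{\nu'}$ with
$|\nu'-\nu|\le\deg P$. Therefore $P\beta_\xi$ has components only in the band \eqref{band}.
In this band $\ha(\nu/2^{j-1})=1$ and no other level is present. It follows that
$$
\ip{g,P\beta_\xi}=\sum_{\eta\in\Lambda_j}z_\eta P(\eta)\lambda_\eta^{1/2}\beta_\xi(\eta)
=z_\xi\ip{\psi_\xi,\beta_\xi}
+\sum_{\substack{\eta\in\Lambda_j\\ \rho_j(\xi,\eta)\ge r}}z_\eta P(\eta)\ip{\psi_\eta,\beta_\xi}.
$$
The left side is bounded by $ce^ra_j(g;\xi)$. The last sum is bounded by
$$
cY_\xi\sum_{\rho_j(\xi,\eta)\ge r}e^{-\Omega_j(\xi,\eta)}\le cY_\xi/r.
$$
By (A4) we obtain \eqref{stable} with $h(r)=r$.
Proposition~\ref{prop:criterion}, with $U=I$ and $\ell(r)=c\log^{1+\eps}(r+1)$ for a large $c$,
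now gives the Bernstein estimate.

The proof of \eqref{inverse} goes through for $\Psi$ with the additional factor
$(l+1)^{(1+\eps)s'}$ on the right. Thus $\sigma_n(f,\Psi)_p=O(n^{-s/d})$ implies
$b(f)\in\ell^t$ for all $t>\tau$.
Together with Lemma~\ref{lem:Jackson} and \eqref{Besov}, this proves the last assertion.
\end{proof}

\section{Necessity of a logarithmic factor}\label{necessity}

In this section the cutoff need not be regular.

\begin{theorem}\label{thm:necessity}
Let $\Psi$ be any needlet frame \eqref{needlets}, and let $1<p<\infty$, $s>0$.
Let $C_n\le\infty$ be the least constant such that $\|g\|_{\Bs}\le C_n\|g\|_p$
for $g\in\Sigma_n(\Psi)$. Then
$$
\limsup_{n\to\infty}C_n\big(n\sqrt{\log n}\,\big)^{-s/d}=\infty.
$$
\end{theorem}

We magnify the ball at its center. For a function $F$ on $\R^d$ write
$\check F(x):=(2\pi)^{-d}\int F(t)e^{i\ip{x,t}}dt$.
Functions on $[0,\infty)$ are regarded as radial functions on $\R^d$.

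\begin{lemma}\label{lem:limit}
If $\phi$ is admissible, then $N^{-d}L^\phi_N(x/N,y/N)\to\check\phi(x-y)$ as $N\to\infty$,
locally uniformly on $\R^d\times\R^d$.
\end{lemma}

The second lemma exploits the fine resolution of polynomials near the edge of the support of $\ha$.

\begin{lemma}\label{lem:box}
Let $M_l:=(2d+2)4^l$. There are polynomials $P_l\ge0$ of degree at most $M_l$ on $\R^d$
and boxes $E_l$ such that $u_l:=(\ha P_l)^\vee$ satisfies $u_l(0)=1$ and $|u_l|\ge1/2$ on $E_l$, and
$$
\limsup_{l\to\infty}\frac{|E_l|}{M_l^d\sqrt{\log M_l}}=\infty.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
Put $N:=2^{j-1}$ and $\nu_j:=N^d\sum_{\xi\in\X_j}\lambda_\xi\delta_{N\xi}$,
where $\delta_y$ is the unit mass at $y$.
We have $\nu_j(\{|y|\le R\})\le cR^d$ for $R\ge1$.
Along a subsequence, to which we restrict $j$, the measures $\nu_j$ converge vaguely
to a measure $\nu$ obeying the same bound.
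Take an admissible $\phi$ equal to $1$ on $[0,3/2]$.
The cubature formula gives $\sum_\xi\lambda_\xi L^\phi_{4N}(x/N,\xi)=1$.
By Lemma~\ref{lem:limit}, with \eqref{loc} controlling the tails, the convolution of $\nu$
with $\phi(\cdot/4)^\vee$ equals $1$. Consequently,
\begin{equation}\label{limit-cub}
\int F\,d\nu=\int F\,dy
\end{equation}
for every Schwartz function $F$ with spectrum in $\{|t|\le6\}$.

Fix $l$ and omit it from the notation of Lemma~\ref{lem:box}. Note that $\|u\|_\infty=1$.
Since $P\ge0$ and $u(0)=1$, the integral of $P$ over $\{3/5\le|t|\le5/3\}$ is at most $c$.
By the Nikolskii and Bernstein--Walsh inequalities, $|P|\le c^M$ on
$\{t\in\mathbb C^d:|t|\le4\}$.
Choose a smooth $\chi$ which equals $1$ on $\{|t|\le2\}$, is supported in $\{|t|\le3\}$,
and has derivatives of each order $k\le M$ bounded by $(cM)^k$ \cite[Theorem 1.4.2]{Ho}.
Put $f:=(P\chi)^\vee$. Cauchy's estimates and $M$ integrations by parts give
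$|f(y)|\le(cM/|y|)^M$. With $\psi:=(\ha)^\vee$ we have $u=f*\psi$, and so by \eqref{limit-cub}
$$
u(x)=\int f(y)\psi(x-y)\,d\nu(y).
$$
Let $0\le\zeta\le1$ be continuous, equal to $1$ for $|y|\le KM$ and to $0$ for $|y|\ge2KM$.
Replacing $f$ by $\zeta f$ in the last integral yields a function $\tilde u$ with
$$
\|u-\tilde u\|_\infty\le c(KM)^d(c/K)^M\le1/4,
$$
provided that the constant $K$, independent of $l$, is large.

Now consider
$$
g_j:=\sum_{\xi\in\X_j}\lambda_\xi^{1/2}(\zeta f)(N\xi)\,\psi_\xi\in\Sigma_n(\Psi),
\qquad n:=\lceil cM^d\rceil.
$$
By Lemma~\ref{lem:limit}, $g_j(x/N)\to\tilde u(x)$ locally uniformly.
By \eqref{loc}, $g_j(x/N)$ is small for large $|x|$, uniformly in large $j$.
Hence for large $j$
$$
\|g_j\|_\infty\le2,\qquad N^d\|g_j\|_\tau^\tau\ge c|E|.
$$
Compute the Besov norm with $\ha^2$ in place of $\ha$. Then $g_j$ is the sum of at most three
nonzero dyadic pieces, and $W\le c$, so $\|g_j\|_{\Bs}\ge cN^s\|g_j\|_\tau$.
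Also $\|g_j\|_p\le\|g_j\|_\tau^{\tau/p}\|g_j\|_\infty^{1-\tau/p}$ and $1-\tau/p=\tau s/d$.
Therefore
$$
C_n\ge c\big(N^d\|g_j\|_\tau^\tau\big)^{s/d}\ge c|E|^{s/d},
$$
with $c$ independent of $l$. The theorem follows from Lemma~\ref{lem:box}.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proofs for Sections \ref{preliminaries}--\ref{exact}}

\begin{proof}[Proof of Lemma~\ref{lem:subexp}]
(a) On $[1/2,1]$ write $\ha(t)=\sin u(t)$ and $\ha(2t)=\cos u(t)$ with $0\le u\le\pi/2$.
Extended by $0$ on the left and by $\pi/2$ on the right, $u$ is smooth.
Compress its graph slightly towards $t=3/4$. Then convolve it with a narrow bump of integral $1$
whose derivatives are bounded as in Definition~\ref{def:regular}.
The proof of \cite[Theorem 3.1]{IPX1} provides such bumps, and shows that bounds of this
form persist under composition with sine and cosine.
The modified $u$ therefore defines a regular cutoff close to $\ha$.

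(b) We use the wave equation method of \cite{CGT}.
Let $\nu_0:=\mu+(d-1)/2$, and let $H$ act on $V_\nu$ as multiplication by $\nu+\nu_0$.
By \cite[(1.2)]{KPX}, $H^2=D_\mu+\nu_0^2$, where
\begin{equation}\label{D}
D_\mu:=-w_\mu^{-1}\sum_{i,k}\partial_i\,w_\mu(\delta_{ik}-x_ix_k)\,\partial_k
\end{equation}
is a weighted Laplacian of the hemisphere. By the energy inequality, $\cos tH$ propagates
with speed at most $1$ with respect to $d(\cdot,\cdot)$.

The kernel $L_n^\phi$ is that of $F(H/n)$, where $F(t):=\phi(|t|-\nu_0/n)$.
The class $\cG$ is stable under multiplication by polynomials.
Integrating by parts about $c|t|/\log^{1+\eps/2}|t|$ times, we see that the Fourier transform
$\widehat F$ and each of its derivatives are $O(e^{-A\Omega(|t|)})$ for all $A$, uniformly in $n$.
By \eqref{loc} we may assume $R:=nd(x,y)\ge1$.
Let $\chi$ be even and smooth, equal to $1$ on $[-1/4,1/4]$ and supported in $[-1/2,1/2]$.
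Define $F_R$ by $\widehat F_R(t):=(1-\chi(t/R))\widehat F(t)$.
By finite propagation the kernels of $F(H/n)$ and $F_R(H/n)$ agree at $(x,y)$.
Moreover, $|F_R(t)|\le c_{A,k}(1+|t|)^{-k}e^{-A\Omega(R)}$. Thus
$$
|L_n^\phi(x,y)|\le c_{A,k}e^{-A\Omega(R)}
\sum_\nu(1+\nu/n)^{-k}\PP_\nu(x,x)^{1/2}\PP_\nu(y,y)^{1/2}.
$$
By \eqref{loc}, $\sum_{\nu\le2^ln}\PP_\nu(x,x)\le c2^{l(d+2\mu)}n^d/W(n;x)$.
For $k>d+2\mu$ the sum over $\nu$ is therefore at most $cn^d(W(n;x)W(n;y))^{-1/2}$.
Since $W(n;y)\le c(1+R)^{2\mu}W(n;x)$ and $A$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubature}]
Let $n:=2^{j+2}$. If $\phi$ is admissible and equals $1$ on $[0,1]$, then $L_n^\phi$
reproduces $\Pi_n$. Integrating \eqref{Lip}, we obtain for real $P\in\Pi_n$ and small $c^\diamond$
$$
\sum_\xi\int_{R_\xi}|P-P(x_\xi)|\,dm\le cc^\diamond\|P\|_1\le\tfrac13\|P\|_1.
$$
Hence $\big|\int P\,dm-\sum m(R_\xi)P(x_\xi)\big|\le\frac12\sum m(R_\xi)|P(x_\xi)|$.
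By the Hahn--Banach theorem, the functional on the left has the form
$\sum y_\xi m(R_\xi)P(x_\xi)$ with $|y_\xi|\le1/2$.
The numbers $(1+y_\xi)m(R_\xi)$ are the required coefficients.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Let $t>0$. A point $x$ lies in boundedly many of the balls $B_\eta(2^{-i})$, $\eta\in\X_i$,
on each level, and for these $\lambda_\eta\sim v_i(x)$.
If in addition $\gamma_\eta(f)>t$, then $\lambda_\eta^{-1}<(\cM f(x)/t)^p$.
By the geometric decay of $v_i$ in (A1), the sum of $\lambda_\eta^{-1}$ over all such $\eta$
is at most $c(\cM f(x)/t)^p$. Integration in $x$ gives
$\#\{\eta:\gamma_\eta(f)>t\}\le ct^{-p}\|\cM f\|_p^p\le ct^{-p}\|f\|_p^p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Jackson}]
Put $\tilde b_\xi:=\lambda_\xi^{1/p-1/2}|\ip{f,\theta_\xi}|$. For $\xi\in\X_j$ we have
$\tilde b_\xi\le c\sum_{\eta\in\X_j}e^{-3\Omega_j(\xi,\eta)}b_\eta(f)$.
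The operator on the right is bounded on $\ell^t$ for all $0<t\le\infty$.
By interpolation, $\|\tilde b\|_{\tau,q}\le c\|b(f)\|_{\tau,q}$.

Let $E\subset\X$ be finite and $\|u\|_{p'}=1$.
By \eqref{theta-loc}, and by \eqref{a-gamma} and Lemma~\ref{lem:weak} with $p'$ in place of $p$,
$$
\sum_{\xi\in E}\lambda_\xi^{1/2-1/p}\int|\theta_\xi u|\,dm
\le c\sum_{k\le\#E}k^{-1/p'}\le c(\#E)^{1/p}.
$$
Arrange the terms $\ip{f,\theta_\xi}\theta_\xi$ in decreasing order of $\tilde b_\xi$.
By duality, the sum of the absolute values of the terms in positions $2^i,\dots,2^{i+1}-1$
has $L_p$ norm at most $c2^{i/p}\tilde b^*_{2^i}$.
If $\|b(f)\|_{\tau,q}<\infty$, the series thus converges unconditionally in $L_p$.
Its sum is $f$, because it agrees level by level with the needlet expansion. Hence
$$
2^{ls/d}\sigma_{2^l}(f,\Theta)_p\le c\sum_{i\ge l}2^{-(i-l)s/d}\,2^{i/\tau}\tilde b^*_{2^i},
$$
and the right side with $l=0$ also bounds $\|f\|_p$.
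The lemma follows by the discrete Hardy inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rotation}]
We use a net argument of the kind common in compressed sensing \cite{BDDW}.
It suffices to consider real $v$. We may assume $k:=\lfloor\kappa N/32\rfloor\ge1$.
Let $O_0$ be the direct sum of $\lfloor N/2\rfloor$ plane rotations through the angle $t\le1$,
with an additional entry $1$ if $N$ is odd.
Let $O$ be the conjugate of $O_0$ by a Haar distributed orthogonal matrix. Then $\|O-I\|\le t$.

Fix a unit vector $v$, and let $y$ be its distance from the fixed space of $O$.
If $N$ is even, then $y=1$. If $N$ is odd, then $y<t$ with probability at most $t^{N-1}$,
by the bound for the measure of two spherical caps.
We have $\ip{Ov,v}=1-(1-\cos t)y^2$. So if $y\ge t$, the component of $Ov$ orthogonal to $v$
has length at least $t^2/2$. The direction $\vartheta$ of this component is uniformly
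distributed on the unit sphere of $v^\perp$, since the law of $O$ is invariant under conjugation.

By the hypotheses, at least $\kappa N$ singular values of $T$ are not less than $\sqrt\kappa$.
Hence there is a subspace of $v^\perp$ of dimension $l:=\lceil\kappa N/4\rceil$ whose orthogonal
projector $\pi$ satisfies $|Tu|\ge\sqrt\kappa\,|\pi u|$ for all $u$.
The probability that $|\pi\vartheta|\le x$ is at most $(eNx^2/l)^{l/2}$ \cite[Lemma 2.2]{DG}.
Taking $x=4t^2/\sqrt\kappa$, we find for $t\le\kappa/14$ that
$$
\operatorname{Prob}\big(|TOv|\le2t^4\big)\le t^{N-1}+(14t^2/\kappa)^l\le2t^l.
$$
The unit vectors with at most $k$ nonzero entries have a $t^4$-net with at most
$2^N(3t^{-4})^k$ elements. Since $4k\le l/2$, the probability that $|TOv|\le2t^4$ somewhere
on the net is at most $2(6t^{\kappa/8})^N$. This is less than $1$ if $t\le\delta_0(\kappa)$.
For any $O$ outside this event, $\|T\|\le1$ gives $|TOv|\ge t^4$ for all sparse unit vectors $v$.
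\end{proof}

\subsection{Proofs for Sections \ref{general}--\ref{necessity}}

\begin{proof}[Proof of Lemma~\ref{lem:position}]
We need the following Remez inequality. If $B$ is a ball of $B^d$, $E\subset B$ is measurable,
and $P\in\Pi_n$, then
\begin{equation}\label{Remez}
\|P\|_B\le\big(c\,\omega(B)/\omega(E)\big)^{2n}\|P\|_E.
\end{equation}
Indeed, $B$ lies in a spherical cap of comparable measure and of radius at most $\pi/2$.
Stereographic projection maps this cap, with bounded distortion, onto a Euclidean ball $V$
inside $\{|y|\le1\}$. It turns $P$ into $(1+|y|^2)^{-n}\tilde P(y)$ with $\deg\tilde P\le2n$.
It remains to apply the inequality
$\|\tilde P\|_V\le(4d|V|/|F|)^{2n}\|\tilde P\|_F$, $F\subset V$,
of Brudnyi and Ganzburg \cite{BG}.

\smallskip
\emph{Step 1: Choice of the knots.}
Let $n_k$ be the least integer with $\dim\Pi_{n_k}>k$. Thus $1\le n_k\le ck^{1/d}$ for $k\ge1$.
For $\xi\in\X_j$ choose $x_\xi$ independently and $\omega$-uniformly in the ball
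$D_\xi:=B_\xi(\delta2^{-j})$. These balls are disjoint and have measure $\sim2^{-jd}$.

Consider disjoint $S,T\subset\X_j$ with $\#S=\#T=k\ge1$.
Fix a point of $S$, and let $B$ be the smallest ball about it, of radius $R2^{-j}$ with
$R\in\{1,2,4,\dots\}$, which contains $D_\xi$ for all $\xi\in S\cup T$. Then $k\le cR^d$.
Let $L$ be a large constant and $t:=(LR^d/k)^{-8n_k}$.
Call the pair $(S,T)$ \emph{bad} if no real $P\in\Pi_{n_k}$ satisfies
$$
\|P\|_B\le1,\qquad P(x_\xi)=0\ \ (\xi\in S),\qquad\max_{\xi\in T}|P(x_\xi)|\ge t.
$$
Condition on the points $x_\xi$, $\xi\in S$, and choose $P\in\Pi_{n_k}$ vanishing at them
with $\|P\|_B=1$. By \eqref{Remez} the set $E:=\{x\in B:|P(x)|<t\}$ obeys
$\omega(E)\le c\,\omega(B)(LR^d/k)^{-4}$. As the $D_\xi$ are disjoint,
$$
\sum_{\xi\in T}\operatorname{Prob}(x_\xi\in E)\le cR^d(LR^d/k)^{-4}.
$$
If the pair is bad, then $x_\xi\in E$ for all $\xi\in T$.
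By the inequality of the arithmetic and geometric means,
$$
p_{S,T}:=\operatorname{Prob}\big((S,T)\text{ is bad}\big)\le\big(cL^{-4}(k/R^d)^3\big)^k.
$$
For given $k$ and $R$, a fixed knot $\xi$ occurs in at most
$\binom{\lfloor cR^d\rfloor}{k}^2\le(c'R^d/k)^{2k}$ pairs.
Put $y_{S,T}:=4^kp_{S,T}$. Since $R$ runs over powers of two, for large $L$ we get
$$
\sum_{(S,T):\ \xi\in S\cup T}y_{S,T}
\le\sum_{k\ge1}\ \sum_{R:\ cR^d\ge k}\big(c'L^{-4}k/R^d\big)^k\le\frac12.
$$
Hence the product of the numbers $1-y_{S',T'}$ over the pairs sharing a knot with $(S,T)$
is at least $2^{-2k}$. That is, $p_{S,T}\le y_{S,T}\prod(1-y_{S',T'})$.
This is the hypothesis of the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS},
which asserts that with positive probability no pair is bad.
We fix such a choice and from now on write $\X_j$ for the new knots.

Suppose now that $S\cup T\subset B':=B_\xi(r2^{-j})$ with $r\ge1$. Then $R\le cr$,
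and by \eqref{Remez} passing from $B$ to $B'$ costs a factor $(c(r/R)^d)^{2n_k}$.
Thus for any two disjoint sets $S,T$ of $k$ knots in $B'$ there is $P\in\Pi_{n_k}$ with
\begin{equation}\label{generic}
\|P\|_{B'}\le1,\qquad P|_S=0,\qquad\|P\|_T\ge1/K_k,\qquad K_k:=(cr^d/k)^{8n_k}\ge1.
\end{equation}

\smallskip
\emph{Step 2: A polynomial vanishing on half of $A$.}
Let $A\ne\emptyset$ be as in the lemma and $k:=\lceil\#A/2\rceil$.
For $l\le k$ let $\Delta_l$ be the maximum of $|\det(P_u(\eta_v))_{u,v\le l}|$ over
$\eta_v\in A$ and real $P_u\in\Pi_{n_k}$ with $P_u(\xi)=0$ and $\|P_u\|_{B'}\le1$.
Put $\Delta_0:=1$.
Any $l-1$ points of $A$, together with $\xi$, lie in a set $S\subset A\cup\{\xi\}$ of $k$ knots.
The set $A\setminus S$ has $\#A-k+1\ge k$ elements, so it contains a set $T$ of $k$ knots.
Bordering an extremal matrix with the polynomial from \eqref{generic} shows that
$\Delta_l\ge\Delta_{l-1}/K_k$.

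Take an extremal matrix for $\Delta_k$. By Cramer's rule the entries of its inverse are bounded
by $\Delta_{k-1}/\Delta_k\le K_k$. Hence some combination $P$ of $P_1,\dots,P_k$ equals $1$
at $\eta_1,\dots,\eta_k$ and satisfies $\|P\|_{B'}\le k^2K_k$.
The polynomial $1-P\in\Pi_{n_k}$ equals $1$ at $\xi$ and vanishes at $k$ points of $A$.
Since $k\le c^{n_k}$, it is bounded on $B'$ by $(cr^d/k)^{8n_k}$.

\smallskip
\emph{Step 3: Iteration.}
Repeat Step 2 with the remaining points of $A$ until none are left, and let $q$ be the product
of the polynomials obtained. Write the number of points removed at the $i$th step as $(y_iN)^d$.
Then $y_i\le2^{(1-i)/d}$. Hence $\deg q\le cN\sum y_i\le cN$ and
$$
\log\|q\|_{B'}\le cN\sum_iy_i\log\frac{cr}{Ny_i}\le cN\log\frac{2r}N.
$$
This is \eqref{killer} on $B'$. For $x\notin B'$ we apply \eqref{Remez} with $E=B'$ and
$B=B_\xi(2d(x,\xi))$, and enlarge $c_1$.
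\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
The map $J_Nf(y):=N^{-d/2}w_\mu(y/N)^{1/2}f(y/N)$ is an isometry of $L_2(m)$ into $L_2(\R^d)$.
By \eqref{D}, the self-adjoint operators $A_N:=N^{-2}J_ND_\mu J_N^*$ converge to the negative
Laplacian $A$ on its core $C_c^\infty(\R^d)$. Hence $\phi(\sqrt{A_N})\to\phi(\sqrt A)$ strongly
\cite[Theorems VIII.20 and VIII.25]{RS}.
The eigenvalue of $\sqrt{D_\mu}$ on $V_\nu$ differs from $\nu$ by at most $\nu_0$,
and $w_\mu(0)=1$. Therefore the rescaled kernels converge to $\check\phi(x-y)$ when tested
against products of functions from $C_c^\infty$.
By \eqref{loc} and \eqref{Lip} they are locally bounded and equicontinuous,
so the convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $e_k$ be the maximum of $\int t_1Q(t)^2\ha(|t|)\,dt$ over real polynomials $Q$ on $\R^d$
of degree at most $k$ with $\int Q^2\ha\,dt=1$. Then $0\le e_k\le e_{k+1}\le2$.
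Put $k:=4^l$, $b:=e_{4k}$, and $\Delta_l:=e_{4k}-e_k$. Since $\sum\Delta_l\le2$,
\begin{equation}\label{liminf}
\liminf_{l\to\infty}l\Delta_l=0.
\end{equation}
Let $Q$ be extremal for $e_k$, and define $\cL(S):=\int S(t_1)Q^2\ha\,dt$ for univariate
polynomials $S(y)$. Then $\cL(1)=1$ and $\cL(b-y)=\Delta_l$.
If $\deg R\le3k$, then $\cL((y+2)R^2)\ge0$, and $\cL((b-y)R^2)\ge0$ by the definition of $b$.
By the Markov--Luk\'acs theorem \cite[Theorem 1.21.1]{Sz}, $\cL$ is nonnegative on
polynomials of degree at most $6k$ which are nonnegative on $[-2,b]$.

Write $y(\varphi):=\frac{b-2}2+\frac{b+2}2\cos\varphi$.
Let $F\ge0$ be the Fej\'er kernel of degree $k$, normalized by $\int_{-\pi}^\pi F^2=1$.
Then $\int_{-\pi}^\pi\varphi^2F^2\le ck^{-2}$ and $\int_{-\pi}^\pi\varphi^4F^2\le ck^{-3}$.
Define polynomials $R_\vartheta$ of degree at most $k$ by
$R_\vartheta(y(\varphi)):=F(\varphi-\vartheta)+F(\varphi+\vartheta)$.
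We have
$|y(\varphi)-y(\vartheta)|\le c|\varphi-\vartheta|\sqrt{b-y(\varphi)}+c|\varphi-\vartheta|^2$.
Hence for $y\in[-2,b]$
\begin{equation}\label{Fejer}
2\le\int_{-\pi}^\pi R_\vartheta(y)^2d\vartheta\le4,\qquad
\int_{-\pi}^\pi(y-y(\vartheta))^2R_\vartheta(y)^2d\vartheta
\le c\Big(\frac{b-y}{k^2}+\frac1{k^3}\Big).
\end{equation}
These are inequalities between polynomials of degree at most $2k+2$, so we may apply $\cL$ to them.
Put $w^2:=(\Delta_l+1/k)/k^2$. We find a $\vartheta$ with $\cL(R_\vartheta^2)>0$ and
$\cL((y-y_1)^2R_\vartheta^2)\le cw^2\cL(R_\vartheta^2)$, where $y_1:=y(\vartheta)$.

Next multiply $Q^2R_\vartheta(t_1)^2$ by $\prod_{i=2}^d\tilde R_{\vartheta_i}(t_i)^2$,
where $\tilde R$ is defined like $R$ but with $b=2$.
For these factors \eqref{Fejer} holds throughout the support of $\ha$.
Averaging over $\vartheta_2,\dots,\vartheta_d$ and normalizing, we obtain a polynomial
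$P_l\ge0$ of degree at most $(2d+2)k$ and numbers $y_2,\dots,y_d$ with the following properties.
The measure $d\pi:=(2\pi)^{-d}\ha P_l\,dt$ has total mass $1$, and
$$
\int\Big(w^{-2}(t_1-y_1)^2+k^2\sum_{i=2}^d(t_i-y_i)^2\Big)d\pi(t)\le c.
$$
Consequently $|u_l(x)|\ge1-\sum_i|x_i|\int|t_i-y_i|\,d\pi\ge1/2$ on the box $E_l$ given by
$|x_1|\le c'/w$ and $|x_i|\le c'k$ for $i\ge2$.
Its volume is $ck^d(\Delta_l+1/k)^{-1/2}$, and \eqref{liminf} completes the proof.
\end{proof}

\end{document}
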